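# On the terminal velocity of a particle driven through a Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a classical particle pulled by a constant force through a three-dimensional Bose gas with Bogoliubov dispersion. For every mass and coupling strength, and for small forces, axisymmetric finite energy solutions converge to a supersonic traveling wave in which the Cherenkov drag balances the force. Without symmetry, the mean velocity tends to Landau's critical velocity as the force vanishes. For a heavy particle, and a force balanced by finitely many speeds, every finite energy solution either converges to a traveling wave or runs away. Fast waves are always unstable. Slow waves are asymptotically stable if the force is small or the particle is heavy, but not in general.

## 1. Introduction

This paper concerns the long time behavior of a tracer particle which is coupled to a Bose gas and subject to a constant external force. The equations, posed on $(0,\infty)\times\mathbb R^3$, are
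$$
\begin{cases}
M\ddot X=Fe+\displaystyle\int\nabla W(x-X)\operatorname{Re}\beta\,dx,\\[1mm]
i\partial_t\beta=-\Delta\beta+\operatorname{Re}\beta+W(x-X).
\end{cases}\tag{1.1}
$$
The unknowns are the position $X(t)$ and the complex fluctuation $\beta(t,x)$ of the condensate. Here $M>0$ is the mass, $F>0$ is the strength of the force, $|e|=1$, and the speed of sound is $1$. Throughout, $W$ is a real radial Schwartz function whose Fourier transform has no zeros, for instance a Gaussian. The energy of particle and gas is
$$
H=\frac M2|\dot X|^2+\frac12\int|\nabla\beta|^2+|\operatorname{Re}\beta|^2\,dx+\int W(x-X)\operatorname{Re}\beta\,dx .
$$

System (1.1) is the E-model of Fröhlich, Gang and Soffer [10, 11], a Hamiltonian model of friction. Uniform motion at speed $\nu$ meets no resistance if $\nu\le1$. For $\nu>1$ the particle emits sound and feels the drag [2, 15]
$$
\mathcal D(\nu)=\frac{2\pi^2}{\nu^2}\int_0^{\sqrt{\nu^2-1}}r^3\hat W(r)^2\,dr .\tag{1.2}
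$$
Each root of $\mathcal D(\nu)=F$ gives a forced traveling wave. Typically there are two roots if $F<\max\mathcal D$ and none if $F>\max\mathcal D$; see [10, 7]. One expects the slow wave to attract, the fast wave to be unstable, and the particle to run away when it is not captured. Our aim is to decide these questions.

The main difficulty is that the force keeps feeding the gas. The energy is unbounded, the limiting wake has infinite energy, and no coercive conserved quantity is available. Moreover, a supersonic particle can meet the waves it has emitted earlier.

Our main tool comes from the work of Antonelli, Hientzsch and Marcati [1] on the low Mach number limit for quantum fluids. Building on Gustafson, Nakanishi and Tsai [13], they estimate sound with the full Bogoliubov dispersion relation, without treating low frequencies as solutions of the wave equation. This gives the Schrödinger decay $t^{-3/2}$, with a gain at low frequency. That decay is integrable in time and uniform in space. Hence the gas exerts a bounded force and has a fading memory along *every* trajectory, and this replaces the missing energy bound. To treat arbitrary masses we add an inequality for stationary statistical solutions: near the speed of sound, any fluctuation of a collinear motion is dissipated (Proposition 5.1).

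The dynamical results known to us for (1.1) concern $F=0$. Subsonic motion is treated in [5, 8], and [5] makes the same assumptions on $W$ as we do. Deceleration to the speed of sound is proved in a perturbative regime in [9], and ballistic motion in dimension five in [16]. For the ideal gas see [11, 6], and for the wave equation see [14]. A terminal velocity under a constant force was obtained for a medium made of independent wave fields, one at each point of space [3], and for a free classical gas [4]. To our knowledge, neither convergence to a forced wave nor the stability of one was known for (1.1).

Section 2 contains the setting and the statements. Section 3 gives estimates that are uniform in time. Section 4 analyses the wake and its stability, and Section 5 proves convergence. Appendix A constructs an unstable slow wave, and Appendix B contains the dispersive estimates.

## 2. Preliminaries

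### Notations

- The Fourier transform is unitary, $\langle k\rangle=(1+|k|^2)^{1/2}$, and $v=\dot X$.
- We set $\omega(k)=|k|\langle k\rangle$ and $b(k)=|k|\langle k\rangle^{-1}\hat W(k)^2$. Radial functions are also written as functions of $r=|k|$.
- We set $S_\varphi(\tau,x)=\int e^{i(\tau\omega-k\cdot x)}\varphi(k)\,dk$.
- The energy space is $\mathcal E=H^1+i\dot H^1$ (real and imaginary parts), with $\|\beta\|_{\mathcal E}^2=\|\nabla\beta\|_2^2+\|\operatorname{Re}\beta\|_2^2$.
- The Laplace transform of $f$ is $\tilde f(p)$.

All constants may depend on $W$.

### 2.1. Scaling

Multiplying $W$ by a coupling constant $\lambda$ is equivalent to replacing $(M,F)$ by $(M/\lambda^2,F/\lambda^2)$. Thus large mass means weak coupling, and a statement for every mass holds at every coupling.

### 2.2. Solutions and traveling waves

As in [13, 5], we diagonalize the field equation. For $a=\langle\nabla\rangle\operatorname{Re}\beta+i|\nabla|\operatorname{Im}\beta$ one has $\|a\|_2=\|\beta\|_{\mathcal E}$ and
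$$
e^{it\omega}\hat a(t)=\hat a(0)+R_{[0,t]},\qquad R_I(k)=-i|k|\hat W(k)\int_Ie^{i(s\omega-k\cdot X(s))}ds.\tag{2.1}
$$
Let $\mathcal U(t)$ be the free flow of the field, and let $\beta_0=\beta(0)$. Then
$$
\beta(t)=\mathcal U(t)\beta_0+\int_0^tB(t-s,\cdot-X(s))\,ds,\qquad \hat B(\tau)=-\Big(\frac{|k|}{\langle k\rangle}\sin\tau\omega+i\cos\tau\omega\Big)\hat W.\tag{2.2}
$$
The particle therefore obeys
$$
M\dot v=Fe+f_0(t)+\int_0^tK(t-s,X(t)-X(s))\,ds,\tag{2.3}
$$
where
$$
f_0(t)=\int\nabla W(x-X(t))\operatorname{Re}\mathcal U(t)\beta_0\,dx,\qquad K(\tau,x)=-\int k\,b\cos(\tau\omega-k\cdot x)\,dk .
$$
By Lemma B.1,
$$
|\partial_x^\alpha B(\tau,x)|+|\partial_x^\alpha K(\tau,x)|\le C_\alpha\langle\tau\rangle^{-3/2}.\tag{2.4}
$$
Hence (2.3) is a Volterra equation with bounded, globally Lipschitz right-hand side. It has a unique global solution, which depends continuously on the data.

**Definition 2.1.** A *finite energy solution* is a solution of (2.2)–(2.3) with $\beta_0\in\mathcal E$. It is *axisymmetric* if $v(0)\in\mathbb Re$ and $\beta_0$ is invariant under rotations about the line $X(0)+\mathbb Re$. By uniqueness, the particle then stays on this line.

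Uniform motion with velocity $y$ produces a wake and a drag, defined by
$$
\beta_y=\int_0^\infty B(\tau,\cdot+\tau y)\,d\tau,\qquad \Psi(\tau,x,y)=\int_0^\infty K(\tau+\tau',x+\tau'y)\,d\tau',\qquad D(y)=-\Psi(0,0,y).
$$
If $D(w)=Fe$, then $(wt,\beta_w(\cdot-wt))$ solves (1.1). We call it a *forced wave*. We also allow data $\beta(0)=\beta_w(\cdot-X(0))+\beta_0$ with $\beta_0\in\mathcal E$. This adds the term $\Psi(t,X(t)-X(0),w)$ to (2.3).

To compute $D$, write $k=\kappa e+k_\perp$ and define $j$ on $[0,\infty)$ by
$$
j(\omega(r))=\frac{2\pi r^2\hat W(r)^2}{1+2r^2}.
$$
Let $J(\kappa,\Omega)$ equal $j(\Omega)$, $j(\Omega)/2$ or $0$ according as $\Omega$ is larger than, equal to or smaller than $\omega(|\kappa|)$. The image of $b\,dk$ under $k\mapsto(\kappa,\omega)$ is $J\,d\kappa\,d\Omega$. Let $\sigma_\kappa$ be a measurable family of probability measures on $\mathbb R$, and let $q(\kappa,\Omega)$ be either $\kappa$ or $\Omega$. Bounded pointwise convergence of Poisson integrals gives
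$$
\lim_{\varepsilon\downarrow0}\int_0^\infty\! e^{-\varepsilon\tau}\!\iint q(\kappa,\omega)\,b\cos(\tau(\omega-\Omega))\,\sigma_\kappa(d\Omega)\,dk\,d\tau=\pi\iint qJ\,\sigma_\kappa(d\Omega)\,d\kappa.\tag{2.5}
$$
Taking $\sigma_\kappa=\delta_{\kappa\nu}$ yields $D(y)=\mathcal D(|y|)y/|y|$, with $\mathcal D$ as in (1.2) and $\mathcal D=0$ on $[0,1]$. For $\nu>1$,
$$
\mathcal D'(\nu)=\frac{2\pi^2}{\nu^3}\int_0^{\sqrt{\nu^2-1}}(1+r^2)\,(r^2\hat W^2)'\,dr.\tag{2.6}
$$
So $\mathcal D$ has a single peak whenever $r^2\hat W^2$ has one. We call a forced wave of speed $\nu$ *slow* if $\mathcal D'(\nu)>0$ and *fast* if $\mathcal D'(\nu)<0$. For small $F$ there is exactly one root of $\mathcal D(\nu)=F$ near $1$, namely
$$
\nu_F=1+\frac{\sqrt F}{\sqrt2\,\pi|\hat W(0)|}+O(F).
$$

**Definition 2.2.** A solution *converges to the wave $w$* if $v(t)\to w$ and $\beta(t,X(t)+\cdot)\to\beta_w$ in $H^1_{loc}$. The wave is *stable* if $\sup_t|v(t)-w|$ tends to $0$ with
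$$
|v(0)-w|+\|\beta(0)-\beta_w(\cdot-X(0))\|_{\mathcal E}.
$$
It is *asymptotically stable* if, in addition, the solution converges to it whenever this quantity is small enough.

### Main results

**Theorem 2.3.** *Let $M,E>0$ be arbitrary. There exist $F_0,V>0$ and a function $\epsilon(F)$, tending to $0$ as $F\to0$, such that the following holds for $0<F\le F_0$ and all finite energy solutions with $|v(0)|+\|\beta_0\|_{\mathcal E}\le E$.*

*(i) One has $|v(t)|\le V$ for all $t$, and $\limsup_{t\to\infty}|X(t)/t-e|\le\epsilon(F)$.*

*(ii) If the solution is axisymmetric, it converges to the wave $\nu_Fe$. So does every solution, symmetric or not, whose data are close enough to those of this solution.*

In particular, an arbitrarily weak force takes a particle at rest in the ground state beyond the speed of sound, and the terminal excess speed is of order $\sqrt F$.

**Theorem 2.4.** *Let $F>0$ be such that $\mathcal D(\nu)=F$ has finitely many roots, possibly none. There exists $M_0(F)$ such that, for $M\ge M_0$, every finite energy solution either converges to a forced wave or satisfies $M\dot v(t)\to Fe$.*

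*Moreover, suppose that $\mathcal D(\nu_0)>F$, $|v(0)|\le\nu_0$ and $\|\beta_0\|_{\mathcal E}\le E$. If $M\ge M_1(F,\nu_0,E)$, the solution converges to a forced wave of speed less than $\nu_0$.*

**Theorem 2.5.**

*(i) There exists $\nu_1>1$ such that forced waves of speed $\nu\le\nu_1$ are asymptotically stable for every $M$.*

*(ii) Every slow wave is asymptotically stable for $M$ large enough.*

*(iii) Every fast wave is unstable for every $M$.*

*(iv) There exist $W$, with $\mathcal D$ single-peaked, and a slow wave which is unstable for all small $M$.*

**Remark 2.6.** The constant $M_0$ does not depend on the data, and Theorems 2.4 and 2.5 assume no symmetry. For a light particle with data far from axisymmetric, we do not prove that the velocity converges. In that case we obtain only Theorem 2.3(i).

## 3. Uniform estimates

### 3.1. Bounds on the force and on the energy exchange

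**Lemma 3.1.** *Every finite energy solution has the following properties.*

*(i) $\|f_0\|_{L^2\cap L^\infty}\le C\|\beta_0\|_{\mathcal E}$, $f_0(t)\to0$, and $M|\dot v|\le F+C+|f_0|$.*

*(ii) For every $I=[t_1,t_2]\subset[0,\infty)$,*
$$
\frac M2\big(|v(t_2)|^2-|v(t_1)|^2\big)+\frac14\|R_I\|_2^2\le C\big(1+\|\beta_0\|_{\mathcal E}^2+|I|^{1/2}\big)+F\int_I|v|.\tag{3.1}
$$

*(iii) $F\big(e\cdot(X(t)-X(0))-t\big)\ge-C_{M,E}$ if $|v(0)|+\|\beta_0\|_{\mathcal E}\le E$.*

*(iv) If $v(t)\to w$, then $\beta(t,X(t)+\cdot)\to\beta_w$ in $H^1_{loc}$. If $|v(t)|\to\infty$, then $M\dot v\to Fe$.*

*Proof.* Statement (i) follows from Lemma B.1 and (2.4).

Let $P=Mv+\frac12\int k\omega^{-1}|\hat a|^2dk$. Differentiating and using (2.1) gives $\dot H=Fe\cdot v$ and $\dot P=Fe$. By (2.2) and (2.4), the interaction term in $H$ is bounded by $C(1+\|\beta_0\|_{\mathcal E})$. Lemma B.1 also gives
$$
|\langle R_{[0,t_1]},R_I\rangle|\le C\int_I\int_0^{t_1}\langle t-s\rangle^{-3/2}ds\,dt\le C|I|^{1/2}.
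$$
Hence
$$
\tfrac12\|a(t_2)\|_2^2-\tfrac12\|a(t_1)\|_2^2\ge\tfrac14\|R_I\|_2^2-\|\beta_0\|_{\mathcal E}^2-C|I|^{1/2},
$$
which proves (ii).

Statement (iii) is Landau's argument. Since $|k|\le\omega$, the quantity $H-e\cdot P$ is bounded below, and its derivative is $F(e\cdot v-1)$.

For (iv), $\mathcal U(t)\beta_0$ tends to $0$ in $H^1$ of unit balls, uniformly in their centers, by Lemma B.1 and density. If $v\to w$, the recentered integral in (2.2) tends to $\beta_w$ in $W^{1,\infty}$, by (2.4) and dominated convergence. If $|v|\to\infty$, then $|X(t)-X(t-\tau)|\to\infty$ for each $\tau>0$, because $\dot v$ is bounded. The integral in (2.3) then tends to $0$, by the Riemann–Lebesgue lemma and (2.4). ∎

Statement (iv) persists if a wake is added to the data, because the free evolution of a wake is $O(t^{-1/2})$ in $W^{1,\infty}$.

### 3.2. Bound on the velocity

We first show that a fast particle radiates at a definite rate, whatever its path.

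**Lemma 3.2.** *Given $A>0$, there exist $V_0,c_0>0$ with the following property. If $V\ge V_0$, $|I|\ge1$, and $V\le|v|\le2V$, $|\dot v|\le A$ on $I$, then $\|R_I\|_2^2\ge c_0|I|/V$.*

*Proof.* Fix a nonzero $0\le\chi\in C_c^\infty(\frac12,2)$, and let $\varphi=\chi(|k|/\Lambda)$ with $\Lambda\ge1$ to be chosen. Since $\hat W$ has no zeros,
$$
\|R_I\|_2^2\ge c_\Lambda\int_I\int_IS_\varphi(s-t,X(s)-X(t))\,ds\,dt .
$$
By (B.1), $|S_\varphi|\le C|\tau|^{-3/2}$ with $C$ independent of $\Lambda$. By nonstationary phase, $|S_\varphi|\le C_\Lambda\langle x\rangle^{-4}$ for $|x|\ge10\Lambda|\tau|$. Set $\ell=V/(2A)$. On any subinterval of length at most $\ell$, the component of $v$ in some fixed direction is at least $V/2$.

In the region $|s-t|\le\ell$, substitute $s=t+z/|v(t)|$. For $V\ge20\Lambda$ the integrand is $O_\Lambda(\langle z\rangle^{-4})$. As $V\to\infty$, the $s$-integral multiplied by $|v(t)|$ therefore tends to
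$$
\int_{\mathbb R}S_\varphi(0,ze)\,dz=2\pi\int_{k\perp e}\varphi=c_1\Lambda^2,\qquad c_1>0 .
$$
The convergence is uniform for $\operatorname{dist}(t,\partial I)\ge V^{-1/2}$. For the remaining $t$ the same quantity is $O_\Lambda(1)$.

Next consider $n\ell\le|s-t|\le(n+1)\ell$ with $n\ge1$. The set of such $s$ with $|X(s)-X(t)|\le10\Lambda(n+1)\ell$ has measure at most $C\ell\min(1,\Lambda n/V)$. The region $|s-t|\ge\ell$ thus contributes to the $s$-integral at most
$$
C\sum_{n\ge1}(n\ell)^{-3/2}\ell\min(1,\Lambda n/V)+C_\Lambda\ell^{-3}\le\frac{C(A\Lambda)^{1/2}+o(1)}V .
$$
The double integral is therefore at least $|I|V^{-1}\big(c_1\Lambda^2/2-C(A\Lambda)^{1/2}-o(1)\big)$. We choose first $\Lambda$ and then $V_0$ large. ∎

**Proposition 3.3.** *Given $M,E$, there exist $V,F_0>0$ such that $\sup_t|v|\le2V$ whenever $F\le F_0$ and $|v(0)|+\|\beta_0\|_{\mathcal E}\le E$.*

*Proof.* For $F\le1$, Lemma 3.1 gives $|\dot v|\le A=A(M,E)$. Let $V\ge\max(V_0,A,E)$ and $F_0=\min(1,c_0/(16V^2))$. If the speed reaches $2V$, there is an interval $I$ on which it goes from $V$ to $2V$ while staying between these values. Then $|I|\ge V/A\ge1$. By (3.1) and Lemma 3.2,
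$$
\tfrac32MV^2\le C(1+E^2)+C|I|^{1/2}-\frac{c_0|I|}{8V}\le C(1+E^2)+\frac{2C^2V}{c_0}.
$$
This is false for $V$ large. ∎

## 4. The acoustic wake

In this section we fix $w=\nu e$ with $\mathcal D(\nu)=F$, and we prove Theorem 2.5(i)–(iii). The first step is to expand the memory force around the drag at the instantaneous velocity.

**Lemma 4.1.** *There is a ball $\mathcal B$ centered at $w$ such that*
$$
|\partial^\alpha_{x,y}\Psi(\tau,x,y)|\le C_\alpha\langle\tau\rangle^{-3/2}\qquad\text{for }\tau\ge0,\ x\in\tau\mathcal B,\ y\in\mathcal B.\tag{4.1}
$$
*If $v\in\mathcal B$ on $[0,t]$, then*
$$
\begin{aligned}
\int_0^tK(t-s,X(t)-X(s))\,ds={}&-D(v(t))-\Psi(t,X(t)-X(0),v(0))\\
&-\int_0^t\nabla_y\Psi(t-s,X(t)-X(s),v(s))\,\dot v(s)\,ds .
\end{aligned}\tag{4.2}
$$

*Proof.* The map $\nabla\omega$ is a diffeomorphism from $\mathbb R^3\setminus\{0\}$ onto $\{|y|>1\}$. Let $\nabla\omega(k_*)=w$. Strict convexity of $\omega(r)$ gives $\omega(k_*)<k_*\cdot w$. Choose $\chi\in C_c^\infty(\{\omega<k\cdot w\})$ equal to $1$ near $k_*$. For $y$ in a small ball $\mathcal B$, we have $|\omega-k\cdot y|\ge c$ on $\operatorname{supp}\chi$ and $|\nabla\omega-y|\ge c$ on $\operatorname{supp}(1-\chi)$. Split $K=K_1+K_2$ and $\Psi=\Psi_1+\Psi_2$ using $\chi$ and $1-\chi$.

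The first part is
$$
\Psi_1=\int\frac{\chi\,k\,b}{\omega-k\cdot y}\sin(\tau\omega-k\cdot x)\,dk,
$$
and it satisfies (4.1) by Lemma B.1.

The symbol of $\partial_x^\alpha K_2$ has order $2+|\alpha|$ at the origin. For $x\in\tau\mathcal B$ we may thus integrate by parts $4+|\alpha|$ times, which gives $|\partial_x^\alpha K_2|\le C\langle\tau\rangle^{-4-|\alpha|}$. Since $x+\tau'y\in(\tau+\tau')\mathcal B$, all the derivatives $\partial^\alpha_{x,y}\Psi_2$ are $O(\langle\tau\rangle^{-3})$.

Finally, $(\partial_\tau+y\cdot\nabla_x)\Psi=-K$. Integrating $\frac d{ds}\Psi(t-s,X(t)-X(s),v(s))$ over $[0,t]$ gives (4.2). ∎

### 4.1. The linearized equation

Set
$$
m(\tau)=(\nabla_y\Psi)(\tau,\tau w,w)\in L^1,\qquad \Gamma(p)=\nabla D(w)+p\,\tilde m(p).
$$
The matrix $\Gamma$ is holomorphic for $\operatorname{Re}p>0$ and continuous up to the boundary. By symmetry it is diagonal, with entry $\Gamma_\parallel$ along $e$ and $\Gamma_\perp$ on $e^\perp$. At $p=0$ these entries equal $\mathcal D'(\nu)$ and $F/\nu$.

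**Lemma 4.2.** *The function $Mp+\Gamma_\perp(p)$ has no zero in $\operatorname{Re}p\ge0$. The same holds for $Mp+\Gamma_\parallel(p)$ if $\nu\le\nu_1$, or if $\mathcal D'(\nu)>0$ and $M$ is large. If $\mathcal D'(\nu)<0$, the latter function has a positive zero.*

*Proof.* Let $L(\tau)=\nabla_xK(\tau,\tau w)\in L^1$. Differentiating $(\partial_\tau+y\cdot\nabla_x)\Psi=-K$ in $y$ gives $m'(\tau)=-\int_\tau^\infty L$. As $m(0)=-\nabla D(w)$,
$$
\Gamma(p)=-\int_0^\infty L(\tau)\frac{1-e^{-p\tau}}p\,d\tau .
$$
In particular $\Gamma$ tends to $0$ at infinity.

Moreover $L(\tau)=-\int\rho(\mu)\sin(\tau\mu)\,d\mu$, where $\rho\,d\mu$ is the image of $k\otimes k\,b\,dk$ under $k\mapsto\omega-k\cdot w$. Its entries are the continuous functions
$$
\rho_\perp(\mu)=\frac\pi{\nu^3}\int_0^\infty rb\,\big(\nu^2r^2-(\omega-\mu)^2\big)_+dr,
$$
$$
\rho_\parallel(\mu)=\frac{2\pi}{\nu^3}\int_0^\infty rb\,(\omega-\mu)^2\mathbf 1_{|\omega-\mu|<\nu r}\,dr=\int\kappa^2J(\kappa,\kappa\nu+\mu)\,d\kappa.\tag{4.3}
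$$
By Fourier inversion,
$$
\operatorname{Re}\Gamma(i\mu)=\frac\pi{2\mu}\big(\rho(\mu)-\rho(-\mu)\big).\tag{4.4}
$$
This is the balance between normal and anomalous Doppler emission, familiar from the work of Ginzburg and Frank.

Let $\mu>0$. Clearly $\rho_\perp(\mu)>\rho_\perp(-\mu)$. By the minimum principle, $\operatorname{Re}\Gamma_\perp>0$ in the closed half-plane.

Choose $\nu_1>1$ such that $\mathcal D'>0$ on $(1,\nu_1]$ and $j$ increases on $[0,2\nu_1\sqrt{\nu_1^2-1}]$, and let $\nu\le\nu_1$. If $J(\kappa,\kappa\nu-\mu)\neq0$, then $0<\kappa<\sqrt{\nu^2-1}$ and $\mu<\kappa\nu$. Hence $J(\kappa,\kappa\nu+\mu)\ge J(\kappa,\kappa\nu-\mu)$ for all $\kappa$, with strict inequality near $\kappa=0$. So $\operatorname{Re}\Gamma_\parallel>0$ in the closed half-plane as well.

If $\mathcal D'(\nu)>0$, then $\operatorname{Re}\Gamma_\parallel>0$ near $p=0$, while $M|p|>|\Gamma_\parallel|$ elsewhere once $M$ is large. If $\mathcal D'(\nu)<0$, then $Mp+\Gamma_\parallel$ changes sign on $(0,\infty)$. ∎

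### 4.2. The nonlinear equation

We study the equation
$$
M\dot v=Fe+\int_0^tK(t-s,X(t)-X(s))\,ds+\Psi(t,X(t)-X(0),w)+h(t),\tag{4.5}
$$
where $h$ is continuous.

**Proposition 4.3.**

*(a) Suppose that $Mp+\Gamma_\parallel$ has no zero in $\operatorname{Re}p\ge0$. If $\varepsilon=|v(0)-w|+\|h\|_\infty$ is small and $h(t)\to0$, then $|v-w|\le C\varepsilon$ and $v(t)\to w$.*

*(b) If $Mp+\Gamma_\parallel$ has a zero in $\operatorname{Re}p>0$, the wave is unstable.*

*Proof.* Let $u=v-w$ and $\eta(t)=\sup_{[0,t]}|u|$. As long as $v\in\mathcal B$, (4.2) turns (4.5) into
$$
M\dot u+\nabla D(w)u+m*\dot u+m(t)u(0)=h+N,
$$
where $N$ collects the nonlinear remainders. By (4.1), along the trajectory
$$
|\nabla_y\Psi-m(\tau)|\le C\langle\tau\rangle^{-3/2}\min(1,\langle\tau\rangle\eta)\le C\eta^{1/4}\langle\tau\rangle^{-5/4}.
$$
Therefore
$$
|N(t)|\le C\eta(t)^{1/4}\big(|u(t)|+\langle t\rangle^{-5/4}|u(0)|+(\langle\cdot\rangle^{-5/4}*|\dot u|)(t)\big).\tag{4.6}
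$$
Let $Q$ solve the homogeneous linear equation with $Q(0)=I/M$. Then $\tilde Q=(Mp+\Gamma)^{-1}$ and
$$
u=MQu(0)+Q*(h+N),\qquad\dot u=M\dot Qu(0)+M^{-1}(h+N)+\dot Q*(h+N).\tag{4.7}
$$
We can write $Mp+\Gamma=M(p+1)(I+\tilde l)$ with $l\in L^1$. We use the Paley–Wiener theorem [12, Chapter 2]: if $l\in L^1(0,\infty)$ and $I+\tilde l$ is invertible on $\operatorname{Re}p\ge0$, then $(I+\tilde l)^{-1}-I$ is the Laplace transform of an $L^1$ function.

(a) This theorem gives $Q,\dot Q\in L^1$. By the equation for $Q$, both functions are also bounded and tend to $0$. For $Y(t)=\sup_{[0,t]}(|u|+|\dot u|)$, (4.6) and (4.7) give $Y\le C\varepsilon+CY^{5/4}$. Since $Y(0)\le C\varepsilon$, continuity yields $Y\le C\varepsilon$ for all times. Taking upper limits in (4.7),
$$
\limsup_{t\to\infty}(|u|+|\dot u|)\le C\varepsilon^{1/4}\limsup_{t\to\infty}(|u|+|\dot u|).
$$
Hence $u\to0$.

(b) We use the usual bootstrap from linear to nonlinear instability. Let $\gamma>0$ be the supremum of the real parts of the zeros, and choose $\gamma_1<\gamma<\gamma_2=5\gamma_1/4$. The Paley–Wiener theorem on $\operatorname{Re}p\ge\gamma_2$ gives $e^{-\gamma_2t}(|Q|+|\dot Q|)\in L^1$.

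Let $q=M(|Qe|+|\dot Qe|)$. The function $e^{-\gamma_1t}q(t)$ is unbounded, since otherwise $\tilde Qe$ would have no pole in $\operatorname{Re}p>\gamma_1$. Take times $t_n\to\infty$ at which it attains its maximum over $[0,t_n]$.

Let $h=0$ and $u(0)=\theta e/q(t_n)$, with $\theta$ small and fixed. These data tend to $0$. On $[0,t_n]$ the linear terms in (4.7) have total size at most $\theta e^{\gamma_1(t-t_n)}$, with equality at $t_n$. As long as $|u|+|\dot u|\le2\theta e^{\gamma_1(t-t_n)}$, the terms containing $N$ are at most $C\theta^{5/4}e^{\gamma_2(t-t_n)}$. So this bound persists up to $t_n$, and $(|u|+|\dot u|)(t_n)\ge\theta/2$.

Comparing (4.5) with uniform motion and using (2.4),
$$
M|\dot u|\le C\int_0^\infty\langle\tau\rangle^{-3/2}\min(1,\tau\eta)\,d\tau\le C\eta^{1/2}.
$$
Thus $\eta(t_n)$ stays away from $0$. ∎

*Proof of Theorem 2.5(i)–(iii).* Perturbations of the wave solve (4.5) with $h=f_0$. Apply Lemma 4.2, Proposition 4.3 and Lemma 3.1(i), (iv). ∎

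Because the memory fades, one long visit near a stable wave forces convergence.

**Corollary 4.4.** *Assume the spectral hypothesis of Proposition 4.3(a). If a finite energy solution satisfies $v(t_n+\cdot)\to w$ locally uniformly for some $t_n\to\infty$, then it converges to the wave $w$. So do all solutions with nearby data.*

*Proof.* Suppose that $|v-w|\le\delta$ on $[T-T_1,T]$. With $T$ as the origin of time, (2.3) has the form (4.5). In the original time variable,
$$
h(t)=f_0(t)+\int_0^TK(t-s,X(t)-X(s))\,ds-\int_{-\infty}^TK\big(t-s,X(t)-X(T)-(s-T)w\big)\,ds .
$$
By (2.4), $h(t)\to0$ and $|h|\le|f_0|+CT_1\delta+CT_1^{-1/2}$ for $t\ge T$. Choose $T_1$ large, then $\delta$ small, then $T=t_n$ large. Proposition 4.3(a) applies. The smallness conditions persist under small changes of the data, by continuous dependence on $[0,T]$ and Lemma B.1. ∎

## 5. Convergence to the limiting motion

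### 5.1. Small force and arbitrary mass

Fix $M$ and $E$. By Section 3, after renaming $V$, we have $|v|\le V$ and $|\dot v|\le A$ for $F\le F_0$. Let $\mathcal X$ be the space of $A$-Lipschitz functions $u:\mathbb R\to\mathbb R^3$ bounded by $V$. It is compact for locally uniform convergence, and time shifts act on it. We extend $v$ by a constant to $t<0$, and we write $Z(t)=\int_0^tu$ for $u\in\mathcal X$.

By (2.3) and (2.4), every limit $u$ of $v(t_n+\cdot)$ with $t_n\to\infty$ solves
$$
M\dot u=Fe+f,\qquad f(t)=\int_0^\infty K(\tau,Z(t)-Z(t-\tau))\,d\tau.\tag{5.1}
$$

**Proposition 5.1.** *Let $F$ be small, depending on $M$ and $V$. Let $\mathbb P$ be a shift-invariant probability measure on $\mathcal X$, carried by solutions of (5.1) parallel to $e$. Then $u\equiv\nu_Fe$ almost surely.*

*Proof.* We regard $u,Z,f$ as scalars, and set $\nu=\mathbb Eu(0)$ and $\Sigma=\mathbb E(u(0)-\nu)^2$. By Bochner's theorem there are probability measures $\sigma_\kappa$, van Hove's structure factor of the path, such that
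$$
\mathbb Ee^{-i\kappa Z(\tau)}=\int e^{-i\tau\Omega}\sigma_\kappa(d\Omega).
$$

*Step 1: moments.* Write $\mu=\Omega-\kappa\nu$. Differentiating the process $e^{-i\kappa(Z(t)-\nu t)}$ gives
$$
\int\mu\,d\sigma_\kappa=0,\qquad\int\mu^2d\sigma_\kappa=\kappa^2\Sigma,\qquad\int\mu^4d\sigma_\kappa=\kappa^2\mathbb E\dot u^2+\kappa^4\mathbb E(u-\nu)^4.\tag{5.2}
$$
By (5.1) and (2.4),
$$
M|\ddot u(t)|\le C\int_0^\infty\langle\tau\rangle^{-3/2}|u(t)-u(t-\tau)|\,d\tau .
$$
Hence $\mathbb E\dot u^2=-\mathbb E[(u-\nu)\ddot u]\le C\Sigma/M$. Put $\mu_0=(8+2C/M)^{1/2}$. For $|\kappa|V\le1$ the fourth moment is at most $\mu_0^2\kappa^2\Sigma/2$. So at least half of the second moment comes from $|\mu|\le\mu_0$, and
$$
\int\min(|\mu|,\mu^2)\,d\sigma_\kappa\ge\frac{\kappa^2\Sigma}{2\mu_0}.\tag{5.3}
$$

*Step 2: balance of momentum and energy.* Stationarity gives $\mathbb E\dot u=\mathbb E[u\dot u]=0$. Thus $\mathbb Ef=-F$ and $\mathbb E[uf]=-F\nu$.

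Let $G(\tau,z)=\int b\sin(\tau\omega-\kappa z)\,dk$. The bounded stationary process $\int_{-\infty}^tG(t-s,Z(t)-Z(s))\,ds$ has derivative
$$
u(t)f(t)+\int_0^\infty(\partial_\tau G)(\tau,Z(t)-Z(t-\tau))\,d\tau,
$$
and this derivative has mean zero. All time integrals converge absolutely by Lemma B.1, so (2.5) yields
$$
F=\pi\iint\kappa J\,d\sigma_\kappa\,d\kappa,\qquad F\nu=\pi\iint\Omega J\,d\sigma_\kappa\,d\kappa.\tag{5.4}
$$
In particular,
$$
\iint\mu\,J\,d\sigma_\kappa\,d\kappa=0.\tag{5.5}
$$

*Step 3: the mean speed is slightly supersonic.* Where $J\neq0$ and $\kappa\ne0$ we have $\Omega>|\kappa|$. So (5.4) and $F>0$ give $\nu>1$.

For $\kappa>0$ and $\omega(\kappa)<\Omega\le1$ we have $\Omega J\ge c\Omega^3\ge c\kappa^2(\Omega-\omega(\kappa))$. Since $\int\Omega^2d\sigma_\kappa\le\kappa^2V^2$ and $\omega(\kappa)\le\kappa+\kappa^2$,
$$
\int_{\omega(\kappa)<\Omega\le1}(\Omega-\omega(\kappa))\,d\sigma_\kappa\ge\kappa(\nu-1)-\kappa^2(1+V^2).
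$$
Integrating over $0<\kappa<(\nu-1)/(1+V^2)$ in (5.4), we obtain $(\nu-1)^5\le C_VF$.

*Step 4: fluctuations are dissipated.* If $\kappa\nu\le\omega(|\kappa|)$, then $\mu J\ge0$. The remaining $\kappa$ form the interval $0<\kappa<\sqrt{\nu^2-1}$. By Step 3, on this interval $\kappa$ and $\Omega_0=\kappa\nu$ are as small as we wish.

The function $j$ is continuous and positive on $(0,\infty)$, and $j(\Omega)/\Omega$ increases near $0$. For $\Omega_0$ small this gives:

- $J\le j(\Omega_0)(1+\mu/\Omega_0)_+$ for $\mu\le0$;
- $J\ge j(\Omega_0)(1+\mu/\Omega_0)$ for $0\le\mu\le\Omega_0$;
- $J\ge j(2\Omega_0)\ge2j(\Omega_0)$ for $\Omega_0\le\mu\le8\mu_0$.

For $\mu>8\mu_0$ we use only $J\ge0$. In all four cases,
$$
\mu\,\big(J-j(\Omega_0)\big)\ge j(\Omega_0)\Big(\min(|\mu|,\mu^2)-\frac{\mu^2}{4\mu_0}\Big).
$$
Since $\mu$ has mean zero, (5.2) and (5.3) imply
$$
\int\mu J\,d\sigma_\kappa\ge\frac{j(\kappa\nu)\,\kappa^2\,\Sigma}{4\mu_0}\qquad\text{for }0<\kappa<\sqrt{\nu^2-1}.
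$$
Now (5.5) forces $\Sigma=0$. Hence $u\equiv\nu$ almost surely, and $\mathcal D(\nu)=F$ by (5.1). As $\nu$ is close to $1$, we get $\nu=\nu_F$. ∎

*Proof of Theorem 2.3(ii).* The limits of $v(t_n+\cdot)$ form a nonempty compact invariant set. By the Krylov–Bogolyubov theorem it carries an invariant probability measure. By Proposition 5.1 it therefore contains the constant $\nu_Fe$. For $F$ small we have $\nu_F\le\nu_1$, so Lemma 4.2 and Corollary 4.4 apply. ∎

*Proof of Theorem 2.3(i).* Only the statement on the mean velocity remains. If it fails, there are $F_n\to0$, solutions with $X_n(0)=0$, and times $T_n\ge n/F_n$ such that $X_n(T_n)/T_n\to y\neq e$. Lemma 3.1(iii) gives $e\cdot y\ge1$. We shall reach a contradiction by proving $|y|\le1$.

Let $\mathbb P$ be a weak limit point of $T_n^{-1}\int_0^{T_n}\delta_{v_n(t+\cdot)}\,dt$. It is invariant, and $\mathbb Eu(0)=y$. For $\varphi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ define the continuous function
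$$
\mathcal N_\varphi(u)=\int_{\mathbb R}S_\varphi(s,Z(s))\,ds .
$$
For $0\le t\le T_n$,
$$
\mathcal N_\varphi(v_n(t+\cdot))=\int\frac{i\varphi}{|k|\hat W}e^{-i(t\omega-k\cdot X_n(t))}R_{[0,T_n]}\,dk+O\big(\langle t\rangle^{-1/2}+\langle T_n-t\rangle^{-1/2}\big).
$$
By (B.2), the $L^2_t$ norm of the integral is at most $C\|R_{[0,T_n]}\|_2$. By (3.1) this is $o(T_n^{1/2})$. Hence $\mathcal N_\varphi=0$ almost surely.

By Birkhoff's theorem, $Z(s)/s\to\bar u$ almost surely as $s\to\pm\infty$, and $\mathbb E\bar u=y$. Fix a radial nonzero $\varphi\ge0$. For all $N\in\mathbb N$, almost surely,
$$
0=N^2\mathcal N_{\varphi(N\cdot)}(u)=\int_{\mathbb R}\int\varphi(k)\,e^{i(s|k|\langle k/N\rangle-k\cdot Z(Ns)/N)}\,dk\,ds .
$$
Suppose that $|\bar u|>1$. By nonstationary phase the inner integral is $O(\langle s\rangle^{-2})$, uniformly for large $N$. The right-hand side then tends to $2\pi\int\varphi\,\delta(|k|-k\cdot\bar u)\,dk>0$, which is absurd. So $|\bar u|\le1$ almost surely, and $|y|\le1$. ∎

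### 5.2. Heavy particle and arbitrary force

*Proof of Theorem 2.4.* Let $\Phi(y)=\int_0^{|y|}\mathcal D-Fe\cdot y$. Its critical points $w_i$ are the velocities of the forced waves. Write (2.3) as
$$
M\dot v=-\nabla\Phi(v)+\zeta(t).
$$
For large $t$ and $\tau\le t/2$, Lemma 3.1(i) gives $|X(t)-X(t-\tau)-\tau v(t)|\le C_F\tau^2/M$. So (2.4) implies
$$
|\zeta(t)|\le|f_0(t)|+C\langle t\rangle^{-1/2}+C_FM^{-1/4}.\tag{5.6}
$$
Here $C_F$ does not depend on the data. If it is allowed to depend on $E$, then (5.6) holds for all $t\ge0$.

Choose $\delta$ such that the closed balls $\mathcal B_i$ of radius $\delta$ about the $w_i$ are disjoint and Lemma 4.1 holds in each. Since $D\to0$ at infinity, $|\nabla\Phi|\ge c_\eta>0$ outside the balls of radius $\eta$ about the $w_i$. Put $\theta=\delta c_{\delta/2}/6$. Fix $\eta<\delta/2$ such that the oscillations of $\Phi$ on the $\eta$-balls add up to at most $\theta/2$.

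For $M\ge M_0$ and large $t$, we have $|\zeta|\le c_\eta/2$. Outside the $\eta$-balls this gives
$$
\frac d{dt}\Phi(v)\le-\frac{|\nabla\Phi(v)|^2}{2M}\le-\frac13|\nabla\Phi(v)|\,|\dot v| .
$$
Consequently $\Phi(v)$ can cross upwards only the values that $\Phi$ takes on the $\eta$-balls, so it never rises by more than $\theta/2$. Each passage through a shell $\delta/2\le|v-w_i|\le\delta$ lowers it by at least $\theta$. As $\Phi$ is bounded on the shells, there are finitely many passages. Two cases remain.

If $v$ eventually avoids all the balls of radius $\delta/2$, then $\Phi(v)\to-\infty$. Hence $|v|\to\infty$, and $M\dot v\to Fe$ by Lemma 3.1(iv).

Otherwise $v$ eventually stays in one ball $\mathcal B_i$. Restart the solution at such a time; its energy is still finite. By Lemmas 3.1(i) and 4.1,
$$
|\zeta|\le\zeta_1+C\langle\cdot\rangle^{-3/2}*|\dot v|,\qquad \zeta_1\in L^2(0,\infty).
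$$
Multiplying the equation by $\dot v$ and integrating, we find
$$
(M-C_F)\|\dot v\|^2_{L^2(0,T)}\le\operatorname{osc}_{\mathcal B_i}\Phi+\|\zeta_1\|_2\|\dot v\|_{L^2(0,T)} .
$$
For $M>C_F$ it follows that $\dot v\in L^2$, and hence $\nabla\Phi(v)\in L^2$. Being uniformly continuous, $\nabla\Phi(v)$ tends to $0$. Thus $v\to w_i$, and Lemma 3.1(iv) gives the convergence of the field.

For the last statement, choose $\delta_1>0$ with $\mathcal D\ge F+3\delta_1$ on $[\nu_0,\nu_0+\delta_1]$. When $|v|$ lies in this interval and $M$ is large, (5.6) gives
$$
M\frac d{dt}|v|\le(|f_0|-\delta_1)_++(C\langle t\rangle^{-1/2}-\delta_1)_+ .
$$
The integral of the right-hand side over $(0,\infty)$ is at most $C(1+E^2)/\delta_1$. For $M$ large, the speed therefore never reaches $\nu_0+\delta_1$. So the solution converges to a forced wave, whose speed must be less than $\nu_0$. ∎

## Appendix A. An unstable slow wave

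*Proof of Theorem 2.5(iv).* Let $\hat W_N>0$ be given by
$$
\hat W_N(r)^2=\frac{e^{-(r/2)^{2N}}}{r^2+1/N}.
$$
The logarithmic derivative of $r^2\hat W_N^2$ is
$$
\frac{2}{r(Nr^2+1)}-N(r/2)^{2N-1}.
$$
It is decreasing, and its zero $r_N$ tends to $2$. By (2.6), $\mathcal D$ is single-peaked and the wave of speed $\nu_N=\langle r_N\rangle$ is slow. Moreover $\nu_N\to\sqrt5$ and $r^2\hat W_N^2\to\mathbf 1_{(0,2)}$ almost everywhere.

By (4.4) and Poisson's formula, for $p>0$,
$$
\Gamma_\parallel(p)=\int_0^\infty\frac p{p^2+\mu^2}\,\frac{\rho_\parallel(\mu)-\rho_\parallel(-\mu)}\mu\,d\mu.\tag{A.1}
$$
Insert the first formula in (4.3) and integrate in $\mu$ first. The two indicator functions agree for $\mu<|\nu r-\omega|$. The $\mu$-integral therefore converges absolutely and is bounded by
$$
C_p\,r^2\hat W_N^2\,\langle r\rangle\big(1+\log_+|\nu_Nr-\omega|^{-1}\big).
$$
These bounds are uniformly integrable in $r$ and have uniformly small tails. So, for fixed $p$, (A.1) converges as $N\to\infty$ to the same expression with $\rho_\parallel$ replaced by a positive multiple of
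$$
\rho_\infty(\mu)=\int_0^2\frac{(\omega-\mu)^2}{\langle r\rangle}\mathbf 1_{|\omega-\mu|<\sqrt5\,r}\,dr .
$$

As $\mu\downarrow0$, we have $\rho_\infty(\mu)=\rho_\infty(0)-4\mu+O(\mu^2)$. In $\rho_\infty(-\mu)$ the integrand gains $4\mu$, but the upper limit moves to $2-\sqrt5\mu/4+O(\mu^2)$, which costs $5\mu$. Hence
$$
\frac{\rho_\infty(\mu)-\rho_\infty(-\mu)}{\mu}\to-3 .
$$
The limit of (A.1) is thus negative at some small $p_0>0$, and $\Gamma_\parallel(p_0)<0$ for $N$ large. For $M<-\Gamma_\parallel(p_0)/p_0$, the function $Mp+\Gamma_\parallel(p)$ has a zero in $(p_0,\infty)$. Proposition 4.3(b) concludes the proof. ∎

## Appendix B. Dispersive estimates

We use the following estimate, proved in [13] and, in scaled form, in [1, Appendix B]. For $\chi\in C_c^\infty(0,\infty)$ and all $\Lambda>0$,
$$
\sup_x\Big|\int_{\mathbb R^3}e^{i(\tau\omega-k\cdot x)}\chi(|k|/\Lambda)\,dk\Big|\le C_\chi|\tau|^{-3/2}\Big(\frac\Lambda{\langle\Lambda\rangle}\Big)^{1/2}.\tag{B.1}
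$$

**Lemma B.1.** *Let $\varphi\in C^\infty(\mathbb R^3\setminus\{0\})$ satisfy $|\partial^\alpha\varphi|\le C_{\alpha,N}|k|^{-|\alpha|}\langle k\rangle^{-N}$ for all $\alpha,N$. Then $|S_\varphi(\tau,x)|\le C\langle\tau\rangle^{-3/2}$. Moreover, for $a\in L^2$ the function $n_a(t)=\sup_x|S_{\varphi\hat a}(t,x)|$ satisfies*
$$
\|n_a\|_{L^2(\mathbb R)}+\|n_a\|_{L^\infty(\mathbb R)}\le C\|a\|_2,\qquad n_a(t)\to0\quad\text{as }|t|\to\infty.\tag{B.2}
$$

*Proof.* The dyadic piece of $\varphi$ at frequency $\Lambda$ has inverse Fourier transform with $L^1$ norm $O(\langle\Lambda\rangle^{-1})$. By (B.1), it contributes at most $C|\tau|^{-3/2}\min(\Lambda^{1/2},\Lambda^{-1})$ to $S_\varphi$. The low-frequency gain makes this summable over dyadic $\Lambda$. Together with $|S_\varphi|\le\|\varphi\|_1$, this proves the first bound.

The $L^\infty$ bound in (B.2) is the Cauchy–Schwarz inequality. The $L^2$ bound follows from the $TT^*$ argument and Young's inequality, because $\sup_x|S_{|\varphi|^2}|$ is integrable in time. The decay holds for $\hat a\in C_c^\infty(\mathbb R^3\setminus\{0\})$ by the first bound, and in general by density. ∎
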